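# Carleson measures with loss for Bergman spaces of convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measures $\mu$ for which the Bergman space $A^p$ of a bounded convex domain of $\mathbb C^n$ embeds in $L^q(\mu)$, $0<q<p<\infty$, are considered. We prove that Luecking's condition characterizes them on every such domain if and only if $n\le2$ or $p<4(n-1)/(n-2)$. Nothing is assumed about the boundary or the Bergman kernel. The same estimate shows that sufficiently separated sequences are $A^p$-interpolating when $n\le2$ or $p<2(n-1)/(n-2)$.

## §0. Introduction.

Let $A^p(\Omega)$ denote the space of holomorphic functions in $L^p(\Omega)$, where $\Omega\subset\mathbb C^n$ is a bounded convex domain. We are concerned with the positive measures $\mu$ such that $A^p(\Omega)$ embeds continuously in $L^q(\mu)$, in the case $q<p$ (Carleson measures with loss). For the disk they were described by Luecking [Lu]: the density of $\mu$, averaged over hyperbolic balls, must belong to $L^{p/(p-q)}$.

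For $q=p$ a condition on single invariant balls is enough. This is due to Cima and Mercer [Ci-Me] and Abate and Saracco [Ab-Sa] in strongly pseudoconvex domains, and to Li, Liu and Wang [Li-Li-Wa] in convex domains of finite type. It is now known in all bounded $\mathbb C$-convex domains (see the introduction of [Li-Lo-Wa]).

For $q<p$ one has to test on many balls at once, and the results are less complete. Luecking's theorem was extended to strongly pseudoconvex domains by Hu, Lv and Zhu [Hu-Lv-Zh], and recently by Li, Long and Wang [Li-Lo-Wa] to $\mathbb C$-convex domains whose Bergman kernel satisfies pointwise estimates ("sharp $\mathcal B$-type"). Nana and Sehba [Na-Se] and Calzi and Peloso [Ca-Pe] proved it for tubes over symmetric cones and for homogeneous Siegel domains, assuming a bounded Bergman projection or an atomic decomposition. To our knowledge the case of a general convex domain has remained open.

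Set
$$s_n=\frac{2(n-1)}{n-2}\quad(n\ge3),\qquad s_1=s_2=\infty .$$
We show that Luecking's theorem holds on all bounded convex domains of $\mathbb C^n$ exactly when $p<2s_n$. The numbers $s_n$ and $2s_n$ already occur in the study of the Bergman projection of the tube over the light cone [Bé-Bo-Ga-Ri]. The point is that no convex domain is worse than this one.

In §1 we fix the notation and introduce the positive operators which govern the problem. In §2 we prove an $L^2$ estimate for real convex domains. In §3 we estimate the operators corresponding to one step towards the boundary. A step may approach a flat side or a corner of a complex line section; in the second case both the exponent lost in $L^\infty$ and the exponent gained in $L^2$ are doubled, so the two cases give the same $s_n$. In §4 we put the steps together and obtain the embedding theorem (Theorem 4.3) and an interpolation theorem. Finally §5 contains the counterexample for $p\ge2s_n$.

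## §1. Definitions and basic facts.

**1.1. Notations.** Until §4, the constants $C$ and those implied by $\lesssim$, $\approx$, $O(\cdot)$ depend only on the dimension.

Let $D$ be a bounded convex domain in $\mathbb R^d$, and $\mathcal L$ the set of real affine functions positive on $D$. The linear part of $\ell$ is written $\ell'$. For $a,z,w\in D$ put
$$|x|_a=\sup_{\ell\in\mathcal L}\frac{|\ell'(x)|}{\ell(a)},\qquad \rho(z,w)=\sup_{\ell\in\mathcal L}\frac{\ell(z)}{\ell(w)}\ \ge1 .$$
The unit ball of $|\cdot|_a$ is $\{x:a\pm x\in D\}$, a translate of the Macbeath region of $a$. Clearly $\rho(z,w)\le\rho(z,y)\rho(y,w)$ and
$$|x|_w\le\rho(z,w)|x|_z,\qquad |z-w|_w\le\rho(z,w)\le1+|z-w|_w. \tag{1}$$
If $b\in\partial D$, $b+u\in D$ and $z_\tau=b+\tau u$, then $\ell(z_\tau)/\tau$ is non-increasing on $(0,1]$, and constant when $\ell(b)=0$. Hence
$$\rho(z_{\tau'},z_\tau)=\tau'/\tau\ \text{ for }\tau\le\tau',\qquad \tau|x|_{z_\tau}\ \text{ is non-decreasing.} \tag{2}$$
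In particular $\rho$, like the norms, does not change when $D$ is replaced by an affine section.

For $D=\Omega\subset\mathbb C^n$ we also use the complex norms
$$\|x\|_a=\max_{|\lambda|=1}|\lambda x|_a .$$
They satisfy the first inequality in (1) and the monotonicity in (2). The Kobayashi metric lies between $\frac12\|x\|_a$ and $\|x\|_a$ [Gr]. If $\psi$ is complex affine and $\operatorname{Re}\psi\in\mathcal L$, then
$$|\psi'(x)|\le\|x\|_a\operatorname{Re}\psi(a). \tag{3}$$

**Lemma 1.1.** *(a) For $a\in D$ there are $\ell_1,\dots,\ell_d\in\mathcal L$ with $\ell_i(a)=1$ and $|x|_a\approx\max_i|\ell_i'(x)|$.*

*(b) For $a\in\Omega$ there are complex affine $\psi_1,\dots,\psi_n$ with $\operatorname{Re}\psi_i\in\mathcal L$, $\psi_i(a)=1$ and $\|x\|_a\approx\max_i|\psi_i'(x)|$.*

*Proof.* In each case the normalized functions form a compact set, and the norm is the supremum of the moduli of their linear parts. Choose the functions so as to maximize the modulus of the determinant, and apply Cramer's rule. ∎

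We compare the two norms through the numbers
$$e_j(a)=\max_{\dim_{\mathbb R}E=j}\ \min_{x\in E\setminus\{0\}}\frac{\|x\|_a}{|x|_a},\qquad 1\le j\le2n .$$
Replace both norms by comparable Euclidean norms (John's theorem) and diagonalize these simultaneously. By the min-max principle, the $e_j(a)$ are comparable to the ratios of the two norms on the axes. A real subspace of dimension $n+1$ contains a complex line, so $e_{n+1}(a)=1$. Thus there is a real subspace $V_a$ with
$$\dim_{\mathbb R}V_a=n,\qquad \min_{y\in V_a}\|x-y\|_a\lesssim|x|_a . \tag{4}$$

**1.2. Nets.** In this subsection and the next, $[\,\cdot\,]_a$ stands for either family of norms, and $d$ is the real dimension. Afterwards, nets in $D$ refer to the real norms and nets in $\Omega$ to the complex ones.

Let $B_a$ be the open unit ball of $[\,\cdot\,]_a$, $v(a)$ its volume, and $B(a,r)=a+rB_a$. On $B(a,r)$ we have $|\ell/\ell(a)-1|<r$ for all $\ell\in\mathcal L$. A *net* is a maximal family $\{a_k\}$ such that the sets $B(a_k,1/10)$ are disjoint. The sets $B(a_k,1/4)$ then cover the domain, and we partition it into Borel *cells* $Q_k$ with
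$$B(a_k,1/10)\subset Q_k\subset B(a_k,1/4).$$
Write $B_k=B_{a_k}$ and $v_k=\operatorname{vol}Q_k\approx v(a_k)$. Notice that $\rho\le2$ on $Q_k\times Q_k$.

**Lemma 1.2.** *Given $a$ and $R\ge1$, at most $CR^{2d}$ cells contain a point $y$ with $\rho(a,y)\le R$ and $[y-a]_a\le R$. For these cells $R^{-d}\lesssim v_k/v(a)\lesssim R^d$.*

*Proof.* By (1), $\rho(y,a)\le2R$. So each such cell lies in $B(a,CR)$ and contains a translate of $(CR)^{-1}B_a$. ∎

**1.3. Positive operators.** Let $\mathcal R$ be a set of pairs of points. We write $j\sim k$ if $\mathcal R$ meets $Q_j\times Q_k$. For $0<s\le\infty$, let $\mathcal N_s(\mathcal R)$ be the norm of
$$(Tg)_j=\sum_{k:\,j\sim k}g_k$$
on the space $\ell^s(v)$, where $\|g\|^s=\sum|g_k|^sv_k$. Thus $\mathcal N_\infty(\mathcal R)$ is the largest number of indices $k$ related to one $j$.

For $s\ge1$, $\mathcal N_s$ is subadditive under unions and submultiplicative under composition of relations. By Hölder's inequality, $\log\mathcal N_s(\mathcal R)$ is a convex function of $1/s\in[0,\infty)$.

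**1.4. The embedding problem.** Let $0<q<p<\infty$, $P=p/(p-q)$, and let $\mu$ be a positive Borel measure on $\Omega$.

*Definition.* We say that $\mu$ satisfies *Luecking's condition* if the function $\hat\mu(z)=\mu(B(z,1/2))/v(z)$ belongs to $L^P(\Omega)$.

The set $B(z,1/2)$ lies between two Kobayashi balls of fixed radii. It meets boundedly many cells, all of volume $\approx v(z)$, and it contains $Q_k$ when $z\in B(a_k,1/10)$. Therefore, with constants depending also on $p$ and $q$,
$$\|\hat\mu\|_{L^P}^P\approx\sum_k\bigl(\mu(Q_k)/v_k\bigr)^Pv_k . \tag{5}$$

**Lemma 1.3.** *For $f\in A^p(\Omega)$ we have $\int|f|^q\,d\mu\le C(n,p,q)\|\hat\mu\|_{L^P}\|f\|_{L^p}^q$.*

*Proof.* The sub-mean value property on the balanced sets $z+\frac14B_k$ gives $\sup_{Q_k}|f|^p\lesssim v_k^{-1}\int_{B(a_k,1/2)}|f|^p$. The sets $B(a_k,1/2)$ have bounded overlap by Lemma 1.2. Now use Hölder's inequality and (5). ∎

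## §2. An estimate for real convex domains.

For $L\ge1$ let
$$\mathcal A_L=\{(z,w)\in D\times D:\ \rho(z,w)\le3,\ \rho(w,z)\ge L\}.$$
The proof below uses successive sections, as in Knothe's map [Kn], and counts Macbeath regions through dual boxes, as in [Ar-Ar-Fo-Mo].

**Lemma 2.1.** $\mathcal N_2(\mathcal A_L)\lesssim L^{-1/2}(\log2L)^C$.

*Proof.* By dyadic summation we may assume also $\rho(w,z)\le2L$. If $j\sim k$, then $Q_j$ is contained in
$$X_k=\{x:\ \rho(x,a_k)\le12,\ L/4\le\rho(a_k,x)\le8L\}.$$
So we have to estimate $\int(\sum g_k1_{X_k})^2$ for $g_k\ge0$. The set $P_k=\{x:\rho(x,a_k)<13\}$ is convex, and for $x\in X_k$, by (1),
$$x+(8L)^{-1}B_k\subset P_k\subset x+25B_k. \tag{6}$$

Let $F_i$ be the span of the first $i$ coordinate vectors. For $x\in X_k$ let $P^i=P_k\cap(x+F_i)$. Its projection on the $i$-th axis is an interval which depends only on $k$ and $x_{i+1},\dots,x_d$. Call $\sigma_i$ its length, and $\delta_i$ the distance from $x_i$ to its endpoints.

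*Claim:* $\prod_i\delta_i/\sigma_i\le4/L$.

Indeed, join $y\in P^i$ to a point of $\overline{P^i}$ lying over the endpoint on the other side of $x_i$. The segment meets $P^{i-1}$ at a convex combination in which $y$ has weight at least $\delta_i/\sigma_i$. Hence $\sup_{P^{i-1}}\ell\ge(\delta_i/\sigma_i)\sup_{P^i}\ell$ for every $\ell\in\mathcal L$. It follows that $\ell(x)\ge\ell(a_k)\prod\delta_i/\sigma_i$, which proves the claim.

The *type* of $(x,k)$ is the list of the dyadic sizes of $v_k$, the $\sigma_i$ and the $\delta_i$. By (6), and since $\frac1{12}B_x\subset B_k\subset8LB_x$, at most $C(\log2L)^{2d+1}$ types occur for a given $k$, and likewise for a given $x$. By the Cauchy–Schwarz inequality it is enough to bound the operator of one type by $CL^{-1/2}$.

Fix a type, with $v_k\approx v$. For a given $k$, Fubini's theorem shows that the corresponding points $x$ form a set of measure $\lesssim\prod\delta_i$. We shall see that, for a given $x$, the number of corresponding $k$ is $\lesssim v/\prod\sigma_i$. The Cauchy–Schwarz inequality and the claim then finish the proof.

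For each of these $k$ and each $i$, choose $u_{k,i}\in F_i$ with $x+u_{k,i}\in P_k$ and with $i$-th coordinate of modulus $\gtrsim\sigma_i$. Splitting into $2^d$ classes, we may assume that the sign of this coordinate does not depend on $k$. Take $\ell_{k,1},\dots,\ell_{k,d}$ from Lemma 1.1(a) at $a_k$, and let
$$\Xi_k=\Bigl\{\sum_m c_m\ell_{k,m}':\ 1\le c_m\le2\Bigr\},\qquad\text{so that }\operatorname{vol}\Xi_k\approx1/v .$$

These boxes have bounded overlap. For if $\ell=\sum c_m\ell_{k,m}$ and $\tilde\ell=\sum\tilde c_m\ell_{l,m}$ have the same linear part, then
$$\ell(a_l)+\tilde\ell(a_k)=\ell(a_k)+\tilde\ell(a_l)\le4d .$$
By positivity $|a_l-a_k|_{a_k}+|a_l-a_k|_{a_l}\lesssim1$, and Lemma 1.2 applies.

On the other hand, $0<\ell\le26d$ on $P_k$. So every $\xi\in\Xi_k$ satisfies $\xi(u_{k,i})\le26d$, and $\xi(u_{l,i})\ge-26d$ for all $l$. If $\xi\in\Xi_k$ and $\eta\in\Xi_l$ agree on $F_{i-1}$, evaluating $\xi-\eta$ at $u_{k,i}$ and $u_{l,i}$ gives $|\xi_i-\eta_i|\lesssim1/\sigma_i$. By Fubini's theorem the union of the boxes has volume $\lesssim1/\prod\sigma_i$, and the count follows. ∎

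**Corollary 2.2.** *Given $0<\gamma<1/2$, there is $M=M(\gamma,d)\ge1$ with the following property. For $G>0$, let $\mathcal C_G$ be the set of pairs $(z,w)$ joined by a chain $z=y_0,\dots,y_h=w$ in $D$, $h\ge1$, such that*
$$\rho(y_{i-1},y_i)\le3,\qquad\prod_{i=1}^h\frac{\rho(y_i,y_{i-1})}{M}\ge G .$$
*Then $\mathcal N_2(\mathcal C_G)\le G^{-\gamma}$.*

*Proof.* Classify the chains by their length and by the dyadic sizes of the $\rho(y_i,y_{i-1})$. This gives
$$\mathcal N_2(\mathcal C_G)\le G^{-\gamma}\sum_{h\ge1}\Bigl(\sum_{j\ge0}(2^{j+1}/M)^\gamma\,\mathcal N_2(\mathcal A_{2^j})\Bigr)^h .$$
By Lemma 2.1 the inner sum is at most $1/2$ for $M$ large. ∎

## §3. Estimates for one step.

We return to $\Omega\subset\mathbb C^n$. Fix $\gamma\in(0,1/2)$, and $M$ as in Corollary 2.2 for all $d\le2n$. Below, $\varepsilon\le1/10$ is small in terms of $n$ and $\gamma$, the number $K$ is large in terms of $n,\gamma,\varepsilon$, and $\kappa=K^\varepsilon$. The exponent in $\kappa^C$ depends only on $n$.

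*Definition.* A *$K$-step* is a pair $(z,w)=(b+u/K,\,b+u)$, where $b\in\partial\Omega$, $w\in\Omega$ and
$$|u|_w\le1,\qquad\|u\|_w\le\kappa ,$$
together with a number $\lambda$, $|\lambda|=1$, such that $\lambda u$ is parallel to a real supporting hyperplane at $b$. Put $z_\tau=b+\tau u$ and $\alpha(\tau)=\tau|\lambda u|_{z_\tau}$. The step is *flat* if $\alpha(1/K)\le1/K$. It is *conical* if it is not flat and $\alpha(1)\le\kappa\,\alpha(1/K)$.

We set $\beta=1$ for flat steps and $\beta=2$ for conical ones. By (2), $\alpha$ is non-decreasing. Since $b+2u\in\overline\Omega$, we have $\rho(z_\tau,z_{\tau'})\le2$ for $\tau\le\tau'\le1$.

We start with the $L^\infty$ estimate. Its last argument is Minty's parametrization of a monotone set [Mi], used as in the approximation of convex bodies by polytopes [Br-Iv]. Let $n'=\max(n-2,0)$.

**Lemma 3.1.** *If $\mathcal R$ is the set of flat, or of conical, $K$-steps, then $\mathcal N_\infty(\mathcal R)\le\kappa^CK^{\beta n'/2}$.*

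*Proof.* Fix $j$. Choose complex affine coordinates in which $a_j=0$ and $\|\cdot\|_0$ is comparable to the Euclidean norm $|\cdot|$. For each $k$ with $j\sim k$ pick a step, with data $b_k,u_k,\lambda_k$, going from a point of $Q_j$ to $w_k\in Q_k$. By (1) and (2),
$$\rho(0,w_k)\le4,\qquad|b_k|\lesssim\kappa,\qquad|w_k|\lesssim\kappa K,\qquad\|w_k\|_{w_k}\lesssim\kappa .$$
Take $\psi_{k,i}$ from Lemma 1.1(b) at $w_k$, and put
$$\xi_k=\sum_i\psi_{k,i}',\qquad r_{kl}=\sum_i\operatorname{Re}\psi_{k,i}(w_l)>0 .$$
Then $|\xi_k|\lesssim1$, $|\xi_k(w_k)|\lesssim\kappa$ and $\operatorname{Re}\xi_k(w_l)\ge r_{kl}-4n$. Moreover (3), applied at $w_l$, gives
$$|\xi_k(w_l)|\lesssim\|w_l\|_{w_k}\lesssim\kappa r_{kl}.$$
By Lemma 1.2, for a given $k$ at most $\kappa^C$ indices $l$ have $r_{kl}+r_{lk}\le\kappa^2$. Losing a factor $\kappa^C$, we may therefore assume $r_{kl}+r_{lk}>\kappa^2$ for all $k\ne l$. The estimates above then yield
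$$-\operatorname{Re}(\xi_k-\xi_l)(w_k-w_l)\ge\bigl(1-O(\kappa^{-1})\bigr)(r_{kl}+r_{lk})-O(\kappa)\ge1 . \tag{7}$$
They also show that (7) remains true if the $\xi_k$ and $w_k$ are multiplied by scalars $1+O(\kappa^{-2})$ and the $w_k$ are moved by $O(\kappa)$.

In the conical case let $\mathbb F=\mathbb C$ and $W=\mathbb C^n$. In the flat case let $\mathbb F=\mathbb R$. Here $|\lambda_ku_k|_0\le2$, so by (4) the point $w_k$ is within $O(\kappa)$ of $\bar\lambda_kV_0$. Split the indices into $O(\kappa^2)$ classes according to the value of $\lambda_k$. In each class, a modification of the kind just allowed puts all the $w_k$ in one real $n$-dimensional subspace $W$. We then replace $\xi_k$ by $\operatorname{Re}\xi_k|_W$. In both cases we now have vectors and $\mathbb F$-linear forms on $W\cong\mathbb F^n$ which satisfy (7) and $|\xi_k(w_k)|\lesssim\kappa$.

Splitting into $O(\log^2K)$ classes, assume $\max(|w_k|,1)\approx R_1$ and $\max(|\xi_k|,K^{-2})\approx R_2$. Then $R_1R_2\lesssim\kappa K$. In orthonormal coordinates, the points
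$$x_k=w_k/R_1-\bar\xi_k/R_2$$
are bounded, and (7) gives $|x_k-x_l|^2\ge4/(R_1R_2)$. If $R_1R_2\le\kappa^2$, there are at most $\kappa^C$ of them.

Otherwise $|w_k|\approx R_1$ and $|\xi_k|\approx R_2$. Split into $\kappa^C$ classes in which $w_k/R_1$ and $\xi_k/R_2$ vary by at most $\kappa^{-2}$. Since $|\xi_k(w_k)|\lesssim R_1R_2/\kappa$, we have $n\ge2$, and we can choose the coordinates so that the first coordinate of every $w_k$ has modulus $\approx R_1$ and the second coordinate of every $\xi_k$ has modulus $\approx R_2$. Multiplying by scalars $1+O(\kappa^{-2})$ of $\mathbb F$, we make these two coordinates independent of $k$.

The first two coordinates now contribute nothing to (7). So the projections of the $x_k$ on $\mathbb F^{n-2}$ are already $2(R_1R_2)^{-1/2}$-separated, and their number is $\lesssim(\kappa K)^{\beta(n-2)/2}$. ∎

The $L^2$ estimate rests on the observation that one can leave a corner by moving away from its two sides in turn.

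**Lemma 3.2.** *The ends of a flat or conical $K$-step are joined by a chain $z=y_0,\dots,y_h=w$ in $\Omega$ such that*
$$\rho(y_{i-1},y_i)\le2,\quad\rho(w,y_i)\le K^2,\quad\|y_i-w\|_w\le K^2,\quad\prod_i\frac{\rho(y_i,y_{i-1})}{2M}\ge K^{2\beta\gamma}.$$

*Proof.* For a flat step one link is enough, since $\rho(w,z)=K$.

For a conical step, fix $L=L(\gamma,M)\ge2M$ such that $L^2/(32M^2)\ge L^{1+2\gamma}$. Start with the chain formed by $z$ and the points $z_\tau$ with $\tau=L^{-j}\ge1/K$, $j\ge0$. Call the link $(z_{\tau/L},z_\tau)$ *straight* if $\alpha(\tau)\le(1+1/L)\alpha(\tau/L)$. At most $2L\log\kappa$ of these links are not straight.

In each straight link we insert a point. Let $\tau'=(\tau+\tau/L)/2$. Choose $x=\pm\lambda u$ and $\ell\in\mathcal L$ so that $\ell'(x)=-|x|_{z_{\tau'}}\ell(z_{\tau'})$, and put
$$y=z_{\tau'}+\frac{x}{2|x|_{z_\tau}} .$$
This is the midpoint of $z_{\tau/L}$ and $z_\tau+x/|x|_{z_\tau}\in\overline\Omega$. Hence $y\in\Omega$, $\rho(z_{\tau/L},y)\le2$ and $\rho(y,z_\tau)\le2$. Also $\rho(w,y)\le2K$. Since $|x|_{z_\tau}\ge\alpha(\tau)>1/K$, we get $\|y-w\|_w\le2\kappa K$.

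The function defining the supporting hyperplane at $b$ shows that $\rho(y,z_{\tau/L})\ge L/2$. On the other hand,
$$\frac{\ell(y)}{\ell(z_{\tau'})}=1-\frac{\tau\,\alpha(\tau')}{2\tau'\alpha(\tau)}\le1-(1+1/L)^{-2}\le\frac2L ,$$
so $\rho(z_\tau,y)\ge L/4$. Each straight link therefore contributes at least $L^{1+2\gamma}$ to the product. The other links contribute at least $1$, except the one starting at $z$, which contributes at least $1/(2M)$. The product is thus at least
$$(2ML^2)^{-1}K^{(1+2\gamma)(1-2\varepsilon L\log L)} .$$
Since $1+2\gamma>4\gamma$, this exceeds $K^{4\gamma}$ for $\varepsilon$ small and $K$ large. ∎

To apply §2 we have to remove the directions in which the real and complex norms differ. Given $A$, we say that $w$ is *$K$-regular* if no $e_j(w)$ lies in $[K^\varepsilon,K^A]$.

**Lemma 3.3.** *There is $A=A(n)\ge1$ with the following property. If $\mathcal R$ is the set of flat, or of conical, $K$-steps $(z,w)$ with $w$ $K$-regular, then $\mathcal N_2(\mathcal R)\le\kappa^CK^{-2\beta\gamma^2}$.*

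*Proof.* We consider only indices $k$ related to some $j$. For them no $e_i(a_k)$ lies in $[4\kappa,K^A/4]$.

*Localization.* The ball $B_k$ is comparable to the image of the Euclidean ball by an upper triangular matrix $S_k$ whose diagonal entries are powers of $2$. If $j\sim k$ and $j\sim l$, then $\rho(a_l,a_k)\lesssim K$ and $\|a_l-a_k\|_{a_k}\lesssim\kappa K$. So the entries of $S_k^{-1}S_l$ and $S_k^{-1}(a_l-a_k)$ have modulus at most $K^2$. In particular, only $O(\log^nK)$ diagonals occur for a given $j$.

For a fixed diagonal $\Sigma$, the affine maps $U_k(x)=\Sigma^{-1}(a_k+S_kx)$ belong to the group of unipotent upper triangular matrices of order $n+1$. On this group the gauge $\max_{i<m}|U_{im}|^{1/(m-i)}$ defines a left invariant doubling quasi-distance [Fo-St, Ch. 1]. Group the $U_k$ into clusters of radius $K^2$ around a maximal $K^2$-separated subfamily. Altogether, each $j$ is related to $O(\log^nK)$ clusters. By the Cauchy–Schwarz inequality it suffices to treat one cluster.

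Take as origin the point of the net at the centre of this cluster. For $k$ in the cluster, the norms $\|\cdot\|_0$ and $\|\cdot\|_{a_k}$ agree within a factor $CK^{2n}$, and $a_k$ has length at most $CK^{2n}$ in both. Let $y$ be a point of one of the cells involved, or of one of the chains given by Lemma 3.2. By (1) there is $A_0=A_0(n)\ge1$ such that
$$\rho(0,y),\ \rho(y,0),\ \|y\|_0\le K^{A_0}. \tag{8}$$
We take $A=5A_0$.

*Reduction to a real section.* Diagonalize the two norms at $0$ as in 1.1. We obtain a real orthogonal splitting $\mathbb C^n=E\oplus F$, with $r=\dim E\le n$, such that
$$|e|_0\lesssim K^{-A}\|e\|_0\ \text{ on }E,\qquad\|x\|_0\lesssim\kappa|x|_0\ \text{ on }F .$$
Let $\pi$ be the projection on $F$ and $D=\Omega\cap F$. For $y$ as in (8) we have $|y-\pi y|_y\le1/10$. Thus $\pi y\in D$, and $\pi$ changes $\rho$ between such points by a factor of at most $11/9$.

Suppose $j\sim k$ and $z\in Q_j$. Adding one link at each end of a chain from Lemma 3.2 and projecting, we see that
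$$(\pi z,\pi a_k)\in\mathcal C_G,\qquad G=M^{-2}K^{2\beta\gamma}.$$
Also $z\in Y_k:=B(a_k,C\kappa)$.

Let $Q_m'$ be the cells of a net in $D$, with volumes $v_m'$, and let $T'$ be the operator of $\mathcal C_G$. Write $k\to m$ if $\pi a_k\in Q_m'$. For fixed $m$, the points $a_k$ with $k\to m$ satisfy $\rho\le3$ between them. By Lemma 1.2 the corresponding sets $Y_k$ have overlap at most $\kappa^C$. Given $g_k\ge0$, put
$$\Phi=\sum_j(Tg)_j1_{Q_j},\qquad H_m^2=\sum_{k\to m}g_k^2\operatorname{vol}_E(B_k\cap E).$$
The central section of a symmetric convex set is the largest among its parallel sections. So Minkowski's inequality gives
$$\|\Phi(x+\cdot)\|_{L^2(E)}\le\kappa^C(T'H)_i\qquad(x\in Q_i'),$$
and by Corollary 2.2,
$$\int\Phi^2\le\kappa^CG^{-2\gamma}\sum_mH_m^2v_m' .$$
It remains to prove that
$$v_m'\operatorname{vol}_E(B_k\cap E)\le\kappa^Cv_k\qquad\text{when }k\to m. \tag{9}$$

*Proof of* (9). By (8), $e_{r+1}(a_k)\lesssim K^{2A_0}\kappa$. Regularity then forces $e_{r+1}(a_k)\lesssim\kappa$. Again by (8), $|e|_{a_k}\lesssim K^{-3A_0}\|e\|_{a_k}$ on $E$.

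Let $x\in F\setminus\{0\}$ with $|x|_{a_k}<1$, so that $\|x\|_{a_k}\lesssim K^{2A_0}\kappa$. The space $E+\mathbb Rx$ has dimension $r+1$, hence contains $y\ne0$ with $\|y\|_{a_k}\lesssim\kappa|y|_{a_k}$. This vector is not in $E$, so we may assume $\pi y=x$. Then
$$\|y\|_{a_k}\lesssim\kappa\Bigl(1+K^{-3A_0}\bigl(\|y\|_{a_k}+\|x\|_{a_k}\bigr)\Bigr),$$
whence $\|y\|_{a_k}\lesssim\kappa$. Thus the unit ball of $|\cdot|_{a_k}$ in $F$, whose volume is $\approx v_m'$, lies in $C\kappa\,\pi B_k$. Now (9) follows from $\operatorname{vol}_F(\pi B_k)\operatorname{vol}_E(B_k\cap E)\approx\operatorname{vol}B_k$, which holds for ellipsoids and hence for all symmetric convex bodies. ∎

**Corollary 3.4.** *Let $2\le s<s_n$. One can choose $\varepsilon$, $c>0$ and $K_0$, depending only on $n$ and $s$, so that for $K\ge K_0$ both relations of Lemma 3.3 satisfy $\mathcal N_s(\mathcal R)\le K^{-c}$.*

*Proof.* By Lemmas 3.1 and 3.3,
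$$\mathcal N_s(\mathcal R)\le K^{C\varepsilon+\frac{\beta}{2s}\left[(s-2)n'-8\gamma^2\right]} .$$
The condition $s<s_n$ means $(s-2)n'<2$. Take $\gamma$ close to $1/2$, and then $\varepsilon$ small. ∎

## §4. Carleson measures and interpolating sequences.

From now on the constants may depend on the exponents, but still not on $\Omega$. For $t\ge2$ let
$$\mathcal U_t=\{(z,w)\in\Omega\times\Omega:\ \|z-w\|_w\le t\}.$$

**Theorem 4.1.** *Let $0<s<s_n$. Then $\mathcal N_s(\mathcal U_t)\le Ct^C$. Moreover, for fixed $t$,*
$$\mathcal N_s\bigl(\mathcal U_t\cap\{\rho(w,z)\ge R\}\bigr)\to0\qquad(R\to\infty),$$
*uniformly in $\Omega$.*

*Proof.* Case $s\ge2$. Take $\varepsilon$ and $K_0$ from Corollary 3.4, and set
$$K_1=\max\bigl(K_0,(2t)^{1/\varepsilon}\bigr),\qquad K_{i+1}=K_i^{2A/\varepsilon},\qquad K_*=K_{2n+1}\le Ct^C .$$
The intervals $[K_i^\varepsilon,K_i^A]$, $1\le i\le2n+1$, are disjoint, so every point is $K_i$-regular for one of these $i$. Let $\mathcal G$ be the union of the relations of Lemma 3.3 for these values of $K$. Increasing $K_0$, we have $\mathcal N_s(\mathcal G)\le1/2$. Let
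$$\mathcal B=\mathcal U_{2t}\cap\{\rho(w,z)\le K_*\}.$$
By Lemma 1.2, $\mathcal N_s(\mathcal B)\le Ct^C$.

Let $(z,w)\in\mathcal U_t\setminus\mathcal B$, and let $b$ be the boundary point on the ray from $w$ through $z$. Put $u=w-b$ and $z_\tau=b+\tau u$. Then $z=z_\delta$ with $\delta=1/\rho(w,z)<1/2$, and $\|u\|_w\le2t$. Fix a unimodular $\lambda$ such that $\lambda u$ is parallel to a supporting hyperplane at $b$.

Start with $\tau_0=1/2$, noting that $(z_{1/2},w)\in\mathcal B$. Given $\tau_j$, choose $K=K_i$ for which $z_{\tau_j}$ is regular. If $\tau_j/K<\delta$ we stop, and then $(z,z_{\tau_j})\in\mathcal B$. Otherwise put $\tau_{j+1}=\tau_j/K$. By (2), and because $\tau_j\le1/2$, the pair $(z_{\tau_{j+1}},z_{\tau_j})$ is a $K$-step. It belongs to $\mathcal B$, and also to $\mathcal G$ if it is flat or conical.

The function $\tau|\lambda u|_{z_\tau}$ is monotone and bounded by $2t\le K_*$. On a step which is neither flat nor conical it exceeds $1/K_*$ and changes by a factor of at least $K_1^\varepsilon$. The number of such steps is therefore at most
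$$\nu=\Bigl\lceil\frac{2\log K_*}{\varepsilon\log K_1}\Bigr\rceil,$$
which does not depend on $t$. Writing $\mathcal G^*=\bigcup_{i\ge0}\mathcal G^i$, we have shown that
$$\mathcal U_t\subset\mathcal B\circ(\mathcal G^*\circ\mathcal B)^{\nu+1}.$$
Since $\mathcal N_s(\mathcal G^*)\le2$, the first assertion follows. If $\rho(w,z)\ge R$, there are at least $\log R/\log K_*-2$ steps. One of the $\nu+1$ factors $\mathcal G^*$ can then be replaced by a remote tail of the union, and this gives the second assertion.

Case $s<2$. If $j\sim k$, then $Q_j\subset B(a_k,Ct)$. So for $s_0\le1$ the inequality $(\sum g_k)^{s_0}\le\sum g_k^{s_0}$ gives $\mathcal N_{s_0}(\mathcal U_t)\le(Ct)^{2n/s_0}$. Interpolate between $s_0<\min(s,1)$ and $2$. ∎

For $a\in\Omega$, with $\psi_i$ as in Lemma 1.1(b), define the holomorphic function
$$\varphi_a=\prod_{i=1}^n\frac2{1+\psi_i}.$$
Since $|1+\psi_i|\ge\max(1,|\psi_i-1|)$, we have
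$$\varphi_a(a)=1,\qquad|\varphi_a|\ge(4/5)^n\ \text{ on }B(a,1/2),\qquad|\varphi_a(z)|\lesssim(1+\|z-a\|_a)^{-1}. \tag{10}$$

**Corollary 4.2.** *Let $0<s<s_n$, and let $N$ be large in terms of $n$ and $s$. For any points $b_k\in Q_k$ and numbers $g_k\ge0$,*
$$\int_\Omega\Bigl(\sum_kg_k|\varphi_{b_k}|^N\Bigr)^s\lesssim\sum_kg_k^sv_k .$$

*Proof.* By (10), $|\varphi_a(z)|^N\lesssim\sum_{i\ge1}2^{-iN}1_{\mathcal U_{2^i}}(z,a)$. Apply Theorem 4.1 and sum. ∎

We can now prove our main result.

**Theorem 4.3.** *Let $\Omega\subset\mathbb C^n$ be a bounded convex domain and $0<q<p<2s_n$. Then $A^p(\Omega)$ embeds continuously in $L^q(\mu)$ if and only if $\mu$ satisfies Luecking's condition. The norm $J$ of the embedding satisfies*
$$J^q\approx\|\hat\mu\|_{L^{p/(p-q)}},$$
*with constants depending only on $n$, $p$ and $q$.*

*Proof.* One direction is Lemma 1.3. For the other we use random signs, as in [Lu]. Given finitely many $c_k\ge0$, let $f=\sum\pm c_k\varphi_{a_k}^N$. By (10) and Khinchine's inequality,
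$$\sum_kc_k^q\mu(Q_k)\lesssim\mathbb E\int|f|^q\,d\mu\le J^q\Bigl(\mathbb E\int_\Omega|f|^p\Bigr)^{q/p}\lesssim J^q\Bigl(\int_\Omega\Bigl(\sum_kc_k^2|\varphi_{a_k}|^{2N}\Bigr)^{p/2}\Bigr)^{q/p}.$$
By Corollary 4.2 with $s=p/2$, the right hand side is $\lesssim J^q(\sum c_k^pv_k)^{q/p}$. Duality in $\ell^{p/q}(v)$ and (5) finish the proof. ∎

Theorem 4.1 also extends to convex domains the interpolation theorems of Amar [Am] and Rochberg [Ro]. We invert an approximate extension operator, as in [Ro] and [Je-Ma-Th, §4].

**Theorem 4.4.** *Let $0<p<s_n$. There is $R=R(n,p)$ with the following property. If the points $b_k$ of a bounded convex domain $\Omega\subset\mathbb C^n$ are at mutual Kobayashi distances at least $R$, then $f\mapsto\{f(b_k)\}$ maps $A^p(\Omega)$ onto*
$$\Bigl\{\{c_k\}:\ \sum|c_k|^pv(b_k)<\infty\Bigr\},$$
*and has a bounded linear right inverse.*

*Proof.* For $R$ large each cell contains at most one $b_k$. The restriction operator $\Pi$ is then bounded, by the proof of Lemma 1.3. The operator $\mathcal Ec=\sum c_k\varphi_{b_k}^N$ is bounded by Corollary 4.2.

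If $(z,w)\in\mathcal U_t$, the segment $[z,w]$ has Kobayashi length at most $t\rho(w,z)$. Hence $(b_j,b_k)\in\mathcal U_t$ with $j\ne k$ implies $\rho(b_k,b_j)\ge R/t$. With $\theta=\min(p,1)$, (10) gives
$$\|\Pi\mathcal E-\mathrm{Id}\|^\theta\lesssim\sum_{i\ge1}2^{-iN\theta}\,\mathcal N_p\bigl(\mathcal U_{2^i}\cap\{\rho(w,z)\ge2^{-i}R\}\bigr)^\theta .$$
By Theorem 4.1 and dominated convergence this tends to $0$ as $R\to\infty$, uniformly in $\Omega$. For $R$ large, $\mathcal E(\Pi\mathcal E)^{-1}$ is the required inverse. ∎

**Remark.** We do not claim that the range of $p$ in Theorem 4.4 is optimal. The range in Theorem 4.3 is, as we show next. For $p\ge2s_n$ we have no condition to offer in place of Luecking's.

## §5. The Lie ball.

Let $n\ge3$ and $m=n-2$. We recall some facts from [Fa-Ko]. Under the group $\mathbb T\times SO(n)$, every point of $\mathbb C^n$ is equivalent to a unique point $(a,ib,0,\dots,0)$ with $a\ge b\ge0$. The quantity $a+b$ is a norm, and its unit ball $\Omega$ is the Lie ball. In the variables $X=(a+b)^2$, $Y=(a-b)^2$, Lebesgue measure is a constant times $(X-Y)^m\,dX\,dY$ times the invariant probability measure on the orbits.

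A holomorphic function on $\Omega$ expands as $f=\sum_{j,k}(z\cdot z)^jh_{jk}$, where $h_{jk}$ is a harmonic polynomial, homogeneous of degree $k$. The terms are orthogonal on each orbit. By the addition theorem and the generating function of the Gegenbauer polynomials, the mean of $|f|^2$ on an orbit is
$$\Lambda(X,Y)=\sum_{j,k}A_{jk}\,X^{2j+k}\Bigl(\frac YX\Bigr)^j\sum_{l=0}^kc_lc_{k-l}\Bigl(\frac YX\Bigr)^l, \tag{11}$$
where $A_{jk}\ge0$ and $\sum c_lx^l=(1-x)^{-m/2}$. Thus $c_l\approx(l+1)^{m/2-1}$.

**Theorem 5.1.** *Let $2s_n\le p<\infty$ and $0<q<p$. On the Lie ball there is a measure $\mu$ such that $A^p$ embeds continuously in $L^q(\mu)$ but Luecking's condition fails.*

*Proof.* Let $\|f\|_{L^p}\le1$. For $R\ge16$ a power of $2$, put
$$\nu_R=\sum_{R\le2j+k<2R}A_{jk}4^{-j}c_k .$$
Let $1-1/R\le X<1$ and $Y=1-t$, with $2/R\le t\le1/4$. We claim that $\Lambda(X,Y)\gtrsim t^{-m/2}\nu_R$. For the terms in question, $X^{2j+k}\gtrsim1$ and $Y/X\ge1-t\ge3/4$. If $k\ge R/2$, the part of the inner sum in (11) with $l\le1/(2t)$ is $\gtrsim c_kt^{-m/2}$. If $k<R/2$, then $j>R/4$, so $(3/4)^j\gtrsim4^{-j}t^{-m/2}$ and the term $l=0$ suffices. This proves the claim.

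The hypothesis on $p$ means $m-mp/4\le-1$. By Hölder's inequality on the orbits,
$$1\gtrsim\frac{\nu_R^{p/2}}R\int_{2/R}^{1/4}t^{m-mp/4}\,dt\gtrsim\nu_R^{p/2}\,\frac{\log R}R .$$

For $h\ge1$ let
$$S_h=\{2^{-h-1}\le1-X\le2^{-h},\ Y\le1/8\},$$
a set of volume $\approx2^{-h}$. On $S_h$ we have $Y/X\le1/4$. Since $c_{k-l}\lesssim(l+1)c_k$, the inner sum in (11) is $\lesssim c_k$. The terms of degree less than $16$ are bounded. Therefore, on $S_h$,
$$\Lambda\lesssim1+\sum_R\Bigl(\frac R{\log R}\Bigr)^{2/p}e^{-R2^{-h-1}}\lesssim\Bigl(\frac{2^h}h\Bigr)^{2/p}.$$
The mean of $|f|^p$ on $S_h$ is $\lesssim2^h$. By Hölder's inequality, the mean of $|f|^q$ on $S_h$ is then $\lesssim2^{hq/p}h^{-c}$ for some $c=c(p,q)>0$. Let $\mu$ be the measure with density
$$\sum_{h=1,2,4,8,\dots}2^{h(1-q/p)}1_{S_h}.$$
Then $\int|f|^q\,d\mu\lesssim\sum_i2^{-ic}$, so the embedding holds.

On the other hand, $\mu(S_h)\approx2^{-hq/p}$. The function $1-\sqrt X$ is an infimum of functions of $\mathcal L$, so it varies by a factor of at most $2$ on each cell. The cells meeting $S_h$ thus lie in a shell $\{1-X\approx2^{-h}\}$, of volume $\lesssim2^{-h}$. By Hölder's inequality they contribute at least a fixed positive amount to the series in (5). For large $h=2^i$ these shells are disjoint, and the series diverges. ∎

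## References

[Ab-Sa] M. Abate, A. Saracco, *Carleson measures and uniformly discrete sequences in strongly pseudoconvex domains*, J. London Math. Soc. 83 (2011).

[Am] É. Amar, *Suites d'interpolation pour les classes de Bergman de la boule et du polydisque de $\mathbb C^n$*, Canad. J. Math. 30 (1978).

[Ar-Ar-Fo-Mo] R. Arya, S. Arya, G. da Fonseca, D. Mount, *Optimal bound on the combinatorial complexity of approximating polytopes*, ACM Trans. Algorithms 18 (2022).

[Bé-Bo-Ga-Ri] D. Békollé, A. Bonami, G. Garrigós, F. Ricci, *Littlewood–Paley decompositions related to symmetric cones and Bergman projections in tube domains*, Proc. London Math. Soc. 89 (2004).

[Br-Iv] E. M. Bronshtein, L. D. Ivanov, *The approximation of convex sets by polyhedra*, Siberian Math. J. 16 (1975).

[Ca-Pe] M. Calzi, M. M. Peloso, *Carleson and reverse Carleson measures on homogeneous Siegel domains*, arXiv:2105.06342.

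[Ci-Me] J. A. Cima, P. R. Mercer, *Composition operators between Bergman spaces on convex domains in $\mathbb C^n$*, J. Operator Theory 33 (1995).

[Fa-Ko] J. Faraut, A. Korányi, *Function spaces and reproducing kernels on bounded symmetric domains*, J. Funct. Anal. 88 (1990).

[Fo-St] G. B. Folland, E. M. Stein, *Hardy spaces on homogeneous groups*, Princeton Univ. Press, 1982.

[Gr] I. Graham, *Sharp constants for the Koebe theorem and for estimates of intrinsic metrics on convex domains*, Proc. Sympos. Pure Math. 52, Part 2 (1991).

[Hu-Lv-Zh] Z. Hu, X. Lv, K. Zhu, *Carleson measures and balayage for Bergman spaces of strongly pseudoconvex domains*, Math. Nachr. 289 (2016).

[Je-Ma-Th] M. Jevtić, X. Massaneda, P. J. Thomas, *Interpolating sequences for weighted Bergman spaces of the ball*, arXiv:math/9511202.

[Kn] H. Knothe, *Contributions to the theory of convex bodies*, Michigan Math. J. 4 (1957).

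[Li-Li-Wa] H. Li, J. Liu, H. Wang, *Carleson measures on convex domains*, arXiv:2012.06309.

[Li-Lo-Wa] M. Li, J. Long, L. Wang, *A note for Carleson measure on bounded $\mathbb C$-convex domains*, arXiv:2512.15158.

[Lu] D. H. Luecking, *Embedding theorems for spaces of analytic functions via Khinchine's inequality*, Michigan Math. J. 40 (1993).

[Mi] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962).

[Na-Se] C. Nana, B. F. Sehba, *Carleson embeddings and two operators on Bergman spaces of tube domains over symmetric cones*, arXiv:1408.3072.

[Ro] R. Rochberg, *Interpolation by functions in Bergman spaces*, Michigan Math. J. 29 (1982).
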